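\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defrem}[theorem]{Definition and Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Eta-diagonals and the free Khintchine inequality]
{Eta-diagonal operators and the best constant \\ in the free Khintchine inequality}
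\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $L^1$ Khintchine inequality for the generators of a free group compares
the norm of a linear combination with matrix coefficients to the norm of the
coefficients in the sum of the row and column spaces. We prove that its best
constant is $8/(3\pi)$, and that no sequence in the predual of any von Neumann
algebra has a better constant. Every subspace of a quotient of
$(\sR\oplus\sC)^*$, in particular the operator Hilbert space $OH$, embeds into
a von Neumann algebra predual with completely bounded distortion at most
$3\pi/8$. This improves the bound $\sqrt2$ of Haagerup and Musat, and it is
optimal for the class. The proofs regard $\sR\oplus\sC$ as a space of
$\eta$-diagonal operators, which correspond to generalized circular elements
under the Boolean-to-free Bercovici--Pata
bijection. We also find the best constants for $4/3\le p\le6$ and, when the
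coefficients are scalars, for all $p>0$.
\end{abstract}

\maketitle

\section{Introduction}

The noncommutative Khintchine inequalities give, up to constants, the $L^p$
norm of a sum $\sum_i a_i\otimes x_i$, where the $a_i$ are matrices and the
$x_i$ are independent random variables. For random signs they are due to
Lust-Piquard and Pisier \cite{LP,LPP}. Haagerup and Pisier \cite{HP} proved a
version in which the $x_i$ are free Haar unitaries $u_i$, that is, the
generators of a free group in its regular representation. For $p=1$ it reads
\begin{equation}\label{eqn:1a}
A\,\tn{a}_1\le\Bigl\|\sum_i a_i\otimes u_i\Bigr\|_1\le\tn{a}_1,
\end{equation}
where
\[
\tn{a}_1=\inf_{a_i=y_i+z_i}\Bigl\{
\Tr\Bigl(\sum_i y_i^*y_i\Bigr)^{1/2}+\Tr\Bigl(\sum_i z_iz_i^*\Bigr)^{1/2}\Bigr\}.
\]

For random signs and scalar coefficients, the best constants were found by
Szarek \cite{Sz} and Haagerup \cite{H}. Much less is known in the
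noncommutative setting. Even exponents can be handled by counting pairings, as
was done by Bo\.zejko \cite{Bo} for scalar coefficients and by Buchholz
\cite{Bu1,Bu2} for matrices. For $p=1$, the results of \cite{HP} give $A=1/2$.
Haagerup and Musat \cite{HM} proved that $1/\sqrt2$ is the best constant for
complex Gaussian and for Steinhaus variables. Their lower bound depends only on
moments of order at most four, so it gives $A=1/\sqrt2$ in \eqref{eqn:1a} as
well. To our knowledge the best value of $A$ has not been determined before.

There is a second problem behind \eqref{eqn:1a}. Let $\sR$ and $\sC$ be the row
and column operator spaces. The inequality says that $(\sR\cap\sC)^*$ embeds
completely isomorphically into the predual of a von Neumann algebra. By the
work of Pisier and Shlyakhtenko \cite{PS} and of Junge \cite{J}, the same is
true of every subspace of a quotient of $(\sR\oplus\sC)^*$, a class which
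contains $OH$. The smallest distortion
$\|J\|_{\rm cb}\|J^{-1}\|_{\rm cb}$ that we know of for such embeddings $J$ is
the value $\sqrt2$ obtained in \cite{HM}. One can ask for the optimal value,
when all von Neumann algebras are allowed as targets.

We solve both problems, the second in the nontracial setting of Bercovici, Nica, Noyes and
Szpojankowski \cite{BNNS}. These authors describe the freely infinitely
divisible $R$-diagonal distributions as the images of Boolean objects, the
\emph{$\eta$-diagonal} distributions, under the bijection $\mathbb B$ of
\cite{BP,BN}, which is defined by
\begin{equation}\label{eqn:1b}
R_{\mathbb B(\mu)}=\eta_\mu .
\end{equation}
On the Boolean side they construct an operator model which shows that, when no
trace is required, the distributions of $b^*b$ and of $bb^*$ can be prescribed
independently of each other.

We note that the simplest $\eta$-diagonal operators form a
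copy of $\sR\oplus\sC$, and that $\mathbb B$ takes them to the generalized
circular elements of \cite{PS}. The Khintchine inequality thus compares the two
sides of \eqref{eqn:1b}. Since the row and column parameters can be adjusted separately, a
contraction in $M_d(\sR\oplus\sC)$ can be completed so that both parameters
become equal to $1$. Its free counterpart is then an ordinary circular element
$c$, whatever the matrix coefficients were, and the polar part of $c$ produces
the constant
\[
\|c\|_1=\frac8{3\pi}=0.8488\ldots .
\]
This gives embeddings of distortion at most $3\pi/8=1.178\ldots$
(Corollary \ref{cor:32}).

To pass from circular elements to Haar unitaries we use an identity resembling
\eqref{eqn:1b}. The Boolean transform of a Haar unitary and the $R$-transform of a
circular element are given by the same positive map. In a free sum this map is
evaluated at two different points, one of which dominates the other. We deduce
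that the best constant in \eqref{eqn:1a} is
\begin{equation}\label{eqn:1c}
A=\frac8{3\pi}
\end{equation}
(Theorem \ref{thm:45}). We then show that every embedding of $(\sR\cap\sC)^*$
into a von Neumann algebra predual has distortion at least $3\pi/8$
(Theorem \ref{thm:51}). Thus the free generators are an optimal Khintchine
system, and $3\pi/8$ is the answer to the second problem.

The same estimates give information on other exponents. For scalar
coefficients we obtain the free analogue of Haagerup's theorem, for all $p>0$.
For matrix coefficients we obtain the best constants when $4/3\le p\le6$. For
$2<p\le4$ the constant is $2^{1/p}$; it comes from the Boolean model and not
from the circular element, and it is the best constant for Steinhaus and
complex Gaussian variables too. The cases that we do not settle are listed in
Remark \ref{rem:66}.

Five sections follow this introduction. Section 2 sets up the Boolean model of
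$\sR\oplus\sC$, and Section 3 proves the lifting theorem that yields the
embeddings. Section 4 compares Haar unitaries with circular elements and proves
\eqref{eqn:1c}. Section 5 establishes the optimality among all preduals.
Section 6 treats the other exponents.

\section{$\eta$-diagonal operators and their free counterparts}

\begin{notation}\label{def:21}
(1) The symbols $u_1,u_2,\ldots$ and $c_1,c_2,\ldots$ denote Haar unitaries and
standard circular elements, all $*$-free, in a von Neumann algebra with a
faithful normal tracial state $\tau$. We refer to \cite{NS} for these notions.
The matrix algebra $M_d$ carries the unnormalized trace $\Tr$, and $L^p$ norms
on tensor products refer to the product trace.

(2) The distribution of $c_1^*c_1$ is the Marchenko--Pastur law $\Pi$ on
$[0,4]$. We put
\[
m_p=\|c_1\|_p^p=\int s^{p/2}\,d\Pi(s)
=\frac{\Gamma(p+1)}{\Gamma(\frac p2+1)\,\Gamma(\frac p2+2)} .
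\]
In particular $m_1=8/(3\pi)$, $m_2=1$ and $m_4=2$.

(3) For a tuple $a=(a_1,\ldots,a_n)$ we write
\[
P_a=\sum_i a_i^*a_i,\qquad Q_a=\sum_i a_ia_i^* .
\]
For matrices, let $\tn{a}_p=\max\{\|P_a^{1/2}\|_p,\|Q_a^{1/2}\|_p\}$ if
$2\le p\le\infty$, and let $\tn{a}_p$ be the infimum of
$\|P_y^{1/2}\|_p+\|Q_z^{1/2}\|_p$ over all decompositions $a=y+z$ if
$1\le p<2$. We use the standard duality
\begin{equation}\label{eqn:21a}
\tn{a}_p=\max\Bigl\{\Bigl|\sum_i\Tr(b_i^*a_i)\Bigr|:\tn{b}_{p'}\le1\Bigr\},
\qquad 1\le p<2,\quad \frac1p+\frac1{p'}=1 .
\end{equation}
\end{notation}

\begin{defrem}\label{def:22}
(\emph{The Boolean model.})
Let $K_1,K_2$ be Hilbert spaces, with inner products linear in the first
variable. Let $\cF$ be the full Fock space over $K_1\oplus K_2$, with vacuum
vector $\Omega$, vacuum state $\varphi$ and creation operators $\ell(\cdot)$.
Denote by $p_0,p_1,p_2$ the projections of $\cF$ onto $\bC\Omega$, $K_1$, $K_2$.
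For $\alpha\in K_1$ and $\beta\in K_2$ set
\[
b(\alpha,\beta)=|\alpha\rangle\langle\Omega|+|\Omega\rangle\langle\beta| .
\]
The two summands have orthogonal initial spaces and orthogonal ranges, and this
persists at all matrix levels. Hence
\begin{equation}\label{eqn:22a}
\Bigl\|\sum_i a_i\otimes b(\alpha_i,\beta_i)\Bigr\|^2=\max\{\|P\|,\|Q\|\},
\end{equation}
where
\begin{equation}\label{eqn:22b}
P=\sum_{i,j}\langle\alpha_j,\alpha_i\rangle\,a_i^*a_j,\qquad
Q=\sum_{i,j}\langle\beta_j,\beta_i\rangle\,a_ia_j^* .
\end{equation}
The operators $b(\alpha,\beta)$ therefore form an operator space $\cB$ which is
the $\ell^\infty$ direct sum of a column space and a row space. For
$K_1=K_2=\ell^2$ it is $\sR\oplus\sC$. If $(e_i)$ and $(f_i)$ are orthonormal
bases of $K_1$ and $K_2$, the closed span of the $b(e_i,f_i)$ is $\sR\cap\sC$.
The map
\[
q:B(\cF)\to\cB,\qquad q(Y)=p_1Yp_0+p_0Yp_2,
\]
is completely contractive and weak$^*$ continuous. On $\cB$ the weak$^*$
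topology is the weak topology of a Hilbert space, so closed subspaces of $\cB$
are weak$^*$ closed.
\end{defrem}

\begin{defrem}\label{def:23}
(\emph{The free counterpart.})
For $b=b(\alpha,\beta)$ put
\[
c(b)=\ell(\alpha)+\ell(\beta)^* .
\]
This depends linearly on $b$, and $q(c(b))=b$. With respect to $\varphi$, the
Boolean cumulants of $b$ and the free cumulants of $c(b)$ vanish except in
order two, and
\[
\eta_b(z,z^*)=\|\beta\|^2zz^*+\|\alpha\|^2z^*z=R_{c(b)}(z,z^*).
\]
So $b$ is $\eta$-diagonal, and $c(b)$ is the infinitely divisible $R$-diagonal
element which corresponds in \cite[Section 6]{BNNS} to the pair of measures
$(\delta_{\|\beta\|^2},\delta_{\|\alpha\|^2})$. It is a standard circular
element when $\|\alpha\|=\|\beta\|=1$.

For a closed subspace $H\subset\cB$, let $\cA(H)$ be the unital $*$-algebra
generated by $c(H)$, and let $\cM(H)$ be its weak$^*$ closure.
\end{defrem}

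\begin{lemma}\label{lemma:24}
Let $H$ be a closed subspace of $\cB$.
\begin{enumerate}
\item[\rm(1)] We have $q(\cM(H))=H$.
\item[\rm(2)] Adjoin new unit vectors $e$ to $K_1$ and $f$ to $K_2$,
orthogonal to the old spaces, and let $\widetilde\cA$ be the unital $*$-algebra
generated by $c(H)$, $\ell(e)$ and $\ell(f)$ on the enlarged Fock space. The
compression to $\cF$ of an element of $\widetilde\cA$ belongs to $\cA(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For operators $x_j=\ell(\xi_j)+\ell(\zeta_j)^*$ consider the Wick products
\[
W(x_1,\ldots,x_m)=\sum_{j=0}^m
\ell(\xi_1)\cdots\ell(\xi_j)\,\ell(\zeta_{j+1})^*\cdots\ell(\zeta_m)^*,
\]
the empty one being $1$. The identity
\[
x_1W(x_2,\ldots,x_m)=W(x_1,\ldots,x_m)+\langle\xi_2,\zeta_1\rangle W(x_3,\ldots,x_m)
\]
shows that the unital algebra generated by a set of such operators is the
linear span of their Wick products.

The map $q$ annihilates all Wick products of length different from $1$, as well
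as $c(H)^*$. Thus $q(\cA(H))=H$, and (1) follows by weak$^*$ continuity.

A Wick product with an entry among $\ell(e),\ell(e)^*,\ell(f),\ell(f)^*$ has
compression $0$, because each of its terms either vanishes on $\cF$ or has
range orthogonal to $\cF$. A Wick product with entries in $c(H)\cup c(H)^*$
compresses to the same Wick product on $\cF$. This proves (2).
\end{proof}

\section{Lifting from the Boolean model}

The following theorem is the source of the constant $8/(3\pi)$.

\begin{theorem}\label{thm:31}
Let $H$ be a closed subspace of $\cB$. For every $d\ge1$ and every
$b\in M_d\otimes H$ there exists $Y\in M_d\otimes\cM(H)$ such that
\[
(\id\otimes q)(Y)=b\quad\text{and}\quad\|Y\|\le\frac{3\pi}8\,\|b\| .
\]
\end{theorem}

\begin{proof}
Write $b=\sum_ia_i\otimes b(\alpha_i,\beta_i)$ with
$b(\alpha_i,\beta_i)\in H$, and assume that $\|b\|=1$. By \eqref{eqn:22a}, the
matrices $P$ and $Q$ from \eqref{eqn:22b} satisfy $P\le1$ and $Q\le1$.

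\noindent{\bf Step 1.} We fill in the two defects $1-P$ and $1-Q$ separately.
In the framework of Lemma \ref{lemma:24}(2), put
\begin{align*}
V_1&=\sum_ia_i\otimes\ell(\alpha_i)+(1-P)^{1/2}\otimes\ell(e),\\
V_2&=\sum_ia_i^*\otimes\ell(\beta_i)+(1-Q)^{1/2}\otimes\ell(f).
\end{align*}
Since $\ell(\xi)^*\ell(\zeta)=\langle\zeta,\xi\rangle1$, we have
\begin{equation}\label{eqn:31a}
V_j^*V_k=\delta_{jk}1,\qquad j,k\in\{1,2\}.
\end{equation}
The operator $B=V_1+V_2^*$ belongs to $M_d\otimes\widetilde\cA$, and
$\|B\|\le2$.

\noindent{\bf Step 2.} Let $w$ be a real polynomial with $\sqrt s\,|w(s)|\le1$
on $[0,4]$, and set
\[
Z=B\,w(B^*B),\qquad \gamma=\int s\,w(s)\,d\Pi(s).
\]
Then $\|Z\|\le1$. Using \eqref{eqn:31a}, we can write
$Z=\sum\gamma_{v,v'}V_vV_{v'}^*$, where $v,v'$ are words over $\{1,2\}$, $V_v$
is the corresponding product of $V_1$ and $V_2$, and the $\gamma_{v,v'}$ are
scalars.

The reduction uses nothing but \eqref{eqn:31a}. The same scalars therefore
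expand $c\,w(c^*c)$, where $c=\ell(\epsilon_1)+\ell(\epsilon_2)^*$ is the
circular element on the Fock space over $\bC^2$ with orthonormal basis
$\epsilon_1,\epsilon_2$. From this expansion we read
\begin{align*}
\gamma_{1,\varnothing}&=\langle c\,w(c^*c)\Omega,\epsilon_1\rangle
=\varphi\bigl(c^*c\,w(c^*c)\bigr)=\gamma,\\
\gamma_{\varnothing,2}&=\langle c\,w(c^*c)\epsilon_2,\Omega\rangle
=\varphi\bigl(cc^*\,w(cc^*)\bigr)=\gamma .
\end{align*}

\noindent{\bf Step 3.} Let $Y_w$ be the compression of $Z$ to
$\bC^d\otimes\cF$. It is a contraction, and it belongs to $M_d\otimes\cA(H)$ by
Lemma \ref{lemma:24}(2). Among the operators $V_vV_{v'}^*$, only $V_1$ has a
nonzero corner from $\bC^d\otimes\Omega$ to $\bC^d\otimes K_1$, and only $V_2^*$
has a nonzero corner from $\bC^d\otimes K_2$ to $\bC^d\otimes\Omega$. The sum of
these two corners is $b$. Consequently
\[
(\id\otimes q)(Y_w)=\gamma\,b .
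\]

Finally, choose $w$ so that the odd polynomials $x\,w(x^2)$ are bounded by $1$
on $[-2,2]$ and converge there pointwise to the sign function. Then
$\gamma\to\int\sqrt s\,d\Pi(s)=8/(3\pi)$. Any weak$^*$ cluster point of
$Y_w/\gamma$ has the required properties.
\end{proof}

The use of a sign function to single out a linear term is familiar from proofs
of Grothendieck's inequality. Polar parts of Gaussian matrices, together with
the number $8/(3\pi)$, occur in the rounding procedure of \cite{BKS}. Step 1 is
what makes the linear term an exact scalar multiple of $b$. The defects $1-P$
and $1-Q$ need not even have the same trace, so the freedom to fill them in
separately is essential there.

\begin{corollary}\label{cor:32}
Let $E$ be a subspace of a quotient of $(\sR\oplus\sC)^*$. There are a von
Neumann algebra $\cM$ and an embedding $J:E\to\cM_*$ such that
$\|J\|_{\rm cb}\le1$ and $\|J^{-1}\|_{\rm cb}\le3\pi/8$. This holds in
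particular for $E=OH$.
\end{corollary}

\begin{proof}
The quotients of $(\sR\oplus\sC)^*$ are the duals of the closed subspaces
$H\subset\sR\oplus\sC$, so we may take $E=H^*$. Let $\cM=\cM(H)$ and
$J(\omega)=\omega\circ q$. By Lemma \ref{lemma:24}(1), this is a well-defined
complete contraction into $\cM_*$. The norm of $\omega\in M_k(H^*)$ is the
supremum of $\|(\id\otimes\omega)(b)\|$ over all contractions
$b\in M_d\otimes H$ and all $d$. By Theorem \ref{thm:31} it is at most $3\pi/8$
times the norm of $\omega\circ q$. For the fact that $OH$ is completely
isometric to a space $E$ of this kind, see \cite{HM}.
\end{proof}

\begin{corollary}\label{cor:33}
For all $a_1,\ldots,a_n\in M_d$ we have
\[
\Bigl\|\sum_ia_i\otimes c_i\Bigr\|_1\ge\frac8{3\pi}\,\tn{a}_1 .
\]
\end{corollary}

\begin{proof}
Let $H$ be the span of $b(e_1,f_1),\ldots,b(e_n,f_n)$. We may take
$c_i=\ell(e_i)+\ell(f_i)^*$ and $\tau=\varphi|\cM(H)$. For $Y\in\cM(H)$ we have
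$\langle Y\Omega,e_i\rangle=\tau(c_i^*Y)$, and hence
$q(Y)=\sum_i\tau(c_i^*Y)\,b(e_i,f_i)$.

Let $b_1,\ldots,b_n\in M_d$ satisfy $\tn{b}_\infty\le1$. Theorem \ref{thm:31}
gives $Y\in M_d\otimes\cM(H)$ with $\|Y\|\le3\pi/8$ and
$(\id\otimes\tau)((1\otimes c_i^*)Y)=b_i$ for all $i$. With
$X=\sum_ia_i\otimes c_i$, we obtain
\[
\Bigl|\sum_i\Tr(b_i^*a_i)\Bigr|=|(\Tr\otimes\tau)(Y^*X)|\le\frac{3\pi}8\|X\|_1 .
\]
Now apply \eqref{eqn:21a}.
\end{proof}

\section{Comparison of Haar unitaries with circular elements}

The aim of this section is to prove the next inequality and to derive
\eqref{eqn:1c} from it.

\begin{theorem}\label{thm:41}
Let $a_1,\ldots,a_n\in M_d$, and set $X_u=\sum_ia_i\otimes u_i$ and
$X_c=\sum_ia_i\otimes c_i$. For every $t>0$,
\[
(\Tr\otimes\tau)\log(t^2+X_u^*X_u)\ge(\Tr\otimes\tau)\log(t^2+X_c^*X_c).
\]
\end{theorem}

\begin{remark}\label{rem:42}
(\emph{Review of operator-valued tools.})
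Let $\cN$ be a von Neumann algebra with a faithful normal finite trace, and let
$E=\id\otimes\tau$ be the conditional expectation onto $M_2(\cN)$. For an
operator $X$ and for $a\in\cN$, $D\in M_2(\cN)$, write
\[
\widehat X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad
\eta_a(D)=\begin{pmatrix}aD_{22}a^*&0\\0&a^*D_{11}a\end{pmatrix}.
\]
The map $\eta_a$ is positive. The dilation of $a\otimes c_1$ is an
$M_2(\cN)$-valued semicircular element with covariance $\eta_a$. We need two
known facts, in which $S$ and $T$ are selfadjoint and free over $M_2(\cN)$,
$t>0$, and $G=(t+i(S+T))^{-1}$.

(1) If $S$ is semicircular with covariance $\eta$, then
\begin{equation}\label{eqn:42a}
E(iSG)=\eta(E(G))\,E(G).
\end{equation}
For large $t$ this follows from the moment-cumulant formula of \cite{Sp}, upon
expanding $G$ and summing over the partner of the first $S$. It extends to all
$t>0$ by analyticity.

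(2) For arbitrary $S$, let $E_S$ be the trace-preserving conditional
expectation onto the von Neumann algebra generated by $M_2(\cN)$ and $S$. By
the subordination theorem of Biane and Voiculescu \cite{Bi,V}, there is
$W\in M_2(\cN)$ with positive invertible real part such that
\begin{equation}\label{eqn:42b}
E_S(G)=(W+iS)^{-1}.
\end{equation}
\end{remark}

The next lemma is the Boolean counterpart of \eqref{eqn:42a}. It says that, on
block diagonal arguments, the Boolean transform of a Haar unitary is the
$R$-transform of a circular element.

\begin{lemma}\label{lemma:43}
Let $U$ be the dilation of $a\otimes u_1$, let $D\in M_2(\cN)$ be positive,
invertible and block diagonal, and put $G=(D^{-1}+iU)^{-1}$. Then
\[
E(G)=(D^{-1}+\eta_a(D))^{-1}\le D\quad\text{and}\quad E(iUG)=\eta_a(D)\,E(G).
\]
\end{lemma}

\begin{proof}
Since $u_1$ is unitary, $UDU=\eta_a(D)$. Hence
\[
(D^{-1}+iU)(1-iDU)=D^{-1}+\eta_a(D),
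\]
so that $G=(1-iDU)(D^{-1}+\eta_a(D))^{-1}$. Both formulas follow because
$E(U)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:41}}]
Let $U_j$ and $S_j$ be the dilations of $a_j\otimes u_j$ and $a_j\otimes c_j$.
For $\lambda\in[0,1]$ put
\[
T=\sum_j\bigl(\sqrt\lambda\,U_j+\sqrt{1-\lambda}\,S_j\bigr),\qquad
G=(t+iT)^{-1},\qquad \Gamma=E(G),
\]
and let $L(\lambda)=\frac12(\Tr\otimes\tau)\log(t^2+T^2)$. We must show that
$L(1)\ge L(0)$. The function $L$ is continuous, and for $0<\lambda<1$ we have
\begin{equation}\label{eqn:41a}
L'(\lambda)=\frac12\sum_j\operatorname{Re}\Tr
\Bigl(\frac{E(iU_jG)}{\sqrt\lambda}-\frac{E(iS_jG)}{\sqrt{1-\lambda}}\Bigr).
\end{equation}

Fix $j$ and apply \eqref{eqn:42b} with $S=\sqrt\lambda\,U_j$. We claim that the
resulting matrix $W$ is positive and block diagonal. Consider two automorphisms:
conjugation by $\operatorname{diag}(1,-1)$, and the automorphism which changes
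the signs of all the $u_k$ and $c_k$. Each commutes with $E_S$, sends $S$ to
$-S$, and sends $G$ to $G^*$. By \eqref{eqn:42b}, each sends $W$ to $W^*$. The
second automorphism fixes $W$, so $W=W^*$. The first one then shows that $W$ is
block diagonal. This proves the claim.

Put $D_j=W^{-1}$. Since $E=E\circ E_S$, Lemma \ref{lemma:43} gives
\[
0\le\Gamma\le D_j,\qquad E(iU_jG)=\sqrt\lambda\,\eta_{a_j}(D_j)\,\Gamma .
\]
On the other hand, \eqref{eqn:42a} gives
$E(iS_jG)=\sqrt{1-\lambda}\,\eta_{a_j}(\Gamma)\,\Gamma$. Thus \eqref{eqn:41a}
becomes
\[
L'(\lambda)=\frac12\sum_j\Tr\bigl(\eta_{a_j}(D_j-\Gamma)\,\Gamma\bigr)\ge0 .
\qedhere
\]
\end{proof}

We pass from logarithms to powers by means of the following observation.

\begin{lemma}\label{lemma:44}
Let $\mu,\nu$ be finite positive measures with compact support in $[0,\infty)$,
and suppose that
\[
\int\log(1+s/t^2)\,d\mu(s)\le\int\log(1+s/t^2)\,d\nu(s),\qquad t>0 .
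\]
Let $k\in\{0,1,2\}$, and assume that $\int s^j\,d\mu=\int s^j\,d\nu$ for
$1\le j\le k$. Then
\[
(-1)^k\int s^{p/2}\,d(\nu-\mu)(s)\ge0,\qquad 2k<p<2k+2 .
\]
\end{lemma}

\begin{proof}
The function
\[
\rho_k(s)=(-1)^k\Bigl(\log(1+s)-\sum_{j=1}^k(-1)^{j-1}\frac{s^j}j\Bigr)
=\int_0^s\frac{x^k}{1+x}\,dx
\]
is nonnegative. For $2k<p<2k+2$, the integral
$\int_0^\infty\rho_k(s/t^2)\,t^{p-1}\,dt$ converges and is a positive constant
times $s^{p/2}$. Integrate this identity against $\nu-\mu$.
\end{proof}

Since $\|X_u\|_2=\|X_c\|_2$, Theorem \ref{thm:41} and Lemma \ref{lemma:44} yield
\begin{equation}\label{eqn:44a}
\|X_u\|_p\ge\|X_c\|_p\quad(0<p\le2),\qquad
\|X_u\|_p\le\|X_c\|_p\quad(2\le p<4).
\end{equation}

\begin{theorem}\label{thm:45}
Let $(x_i)$ be either $(u_i)$ or $(c_i)$. For all $n,d\ge1$ and
$a_1,\ldots,a_n\in M_d$,
\[
\frac8{3\pi}\,\tn{a}_1\le\Bigl\|\sum_ia_i\otimes x_i\Bigr\|_1\le\tn{a}_1 .
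\]
The constant $8/(3\pi)$ cannot be increased, even for $d=1$.
\end{theorem}

\begin{proof}
The lower bound follows from Corollary \ref{cor:33} and \eqref{eqn:44a}. For the
upper bound, let $a=y+z$. The operator concavity of the square root gives
$\|\sum_iy_i\otimes x_i\|_1\le\Tr P_y^{1/2}$ and
$\|\sum_iz_i\otimes x_i\|_1\le\Tr Q_z^{1/2}$.

For $d=1$ and $a_i=n^{-1/2}$ we have $\tn{a}_1=1$. The sums
$n^{-1/2}\sum_{i\le n}x_i$ are uniformly bounded and converge in
$*$-distribution to a circular element, so their $L^1$ norms tend to $m_1$.
\end{proof}

\section{Optimality among all preduals}

We now show that the constant in Corollary \ref{cor:32} cannot be lowered by
another choice of embedding.

\begin{theorem}\label{thm:51}
Let $\cM$ be a von Neumann algebra. Every completely isomorphic embedding
$J:(\sR\cap\sC)^*\to\cM_*$ satisfies
\[
\|J\|_{\rm cb}\,\|J^{-1}\|_{\rm cb}\ge\frac{3\pi}8 .
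\]
\end{theorem}

In the proof the roles are exchanged: circular elements serve as coefficients,
and the images of the basis vectors serve as variables. This calls for an upper
estimate on circular sums.

\begin{proposition}\label{prop:52}
Let $\cN$ be a von Neumann algebra with a faithful normal finite trace $\tr$,
let $a_1,\ldots,a_n\in\cN$, and put $X=\sum_ia_i\otimes c_i$. Then
\begin{equation}\label{eqn:52a}
\|X\|_p^p\le\frac{m_p}2\bigl(\tr P_a^{p/2}+\tr Q_a^{p/2}\bigr),
\qquad p\in(0,2]\cup[4,6].
\end{equation}
\end{proposition}

\begin{proof}
We use a variational formula for the logarithmic determinant. It is of the same
kind as the formula of Mai and Speicher \cite{MS}, which relates determinants
of semicircular elements to Gurvits' capacity \cite{G}. We include its proof.

Write $\tr$ also for $\Tr\otimes\tr$ on $M_2(\cN)$, and let
$\eta=\sum_i\eta_{a_i}$. If $A_i\in M_2(\cN)$ has $a_i$ in the upper right
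corner and zeros elsewhere, then
$\eta(D)=\sum_i(A_iDA_i^*+A_i^*DA_i)$. For $t>0$ and positive invertible
$D\in M_2(\cN)$, set
\begin{gather*}
L(t)=(\tr\otimes\tau)\log(t^2+X^*X)
=\tfrac12(\tr\otimes\tau)\log(t^2+\widehat X^2),\\
\Phi_t(D)=\tr\bigl(tD+\tfrac12D\eta(D)-\log D-1\bigr).
\end{gather*}
We claim that
\begin{equation}\label{eqn:52b}
L(t)=\min_D\Phi_t(D).
\end{equation}

The operator $\Gamma_t=E((t+i\widehat X)^{-1})$ equals
$E(t(t^2+\widehat X^2)^{-1})$, by symmetry, so it is positive and invertible.
By \eqref{eqn:42a} it satisfies $\Gamma_t^{-1}=t+\eta(\Gamma_t)$. This says that
$\Gamma_t$ is a critical point of $\Phi_t$. Therefore
\[
\frac d{dt}\Phi_t(\Gamma_t)=\tr\Gamma_t=L'(t).
\]
Both $\Phi_t(\Gamma_t)$ and $L(t)$ equal $\tr(1)\log t+o(1)$ as $t\to\infty$,
where $1$ is the unit of $M_2(\cN)$. Hence they coincide.

Any positive invertible $D$ is the point $D_1$ of a curve
$D_s=\Gamma_t^{1/2}e^{sk}\Gamma_t^{1/2}$ with $k=k^*$. Along this curve,
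$\tr D_s$ is convex, and $\tr\log D_s$ is affine because the Fuglede--Kadison
determinant is multiplicative. Moreover, $\tr(D_sA_iD_sA_i^*)=\|Z_s\|_2^2$ with
\[
Z_s=e^{sk/2}\,\Gamma_t^{1/2}A_i\Gamma_t^{1/2}\,e^{sk/2},
\]
and the second derivative of this function is $\|kZ_s+Z_sk\|_2^2\ge0$. So
$s\mapsto\Phi_t(D_s)$ is convex, with derivative $0$ at $s=0$. This proves
\eqref{eqn:52b}.

For $v\ge0$, let $h(v)=2/(t+\sqrt{t^2+4v})$. This number minimizes
$tx+\frac12vx^2-\log x-1$ over $x>0$. The case $\cN=\bC$, $n=1$,
$a_1=\sqrt v$ of the preceding computation shows that the minimum value is
$\frac12\int\log(t^2+vs)\,d\Pi(s)$. By the Cauchy--Schwarz inequality,
\[
\tr(D\eta(D))=2\sum_i\tr(DA_iDA_i^*)\le\tr(D^2\eta(1)),
\]
and $\eta(1)=\operatorname{diag}(Q_a,P_a)$. Taking $D=h(\eta(1))$ in
\eqref{eqn:52b}, we get
\begin{equation}\label{eqn:52c}
L(t)\le\frac12\int\bigl(\tr\log(t^2+sP_a)+\tr\log(t^2+sQ_a)\bigr)\,d\Pi(s).
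\end{equation}

Let $\mu$ be the spectral measure of $X^*X$, and let $\nu$ be the average of
the spectral measures of $P_a\otimes c_1^*c_1$ and $Q_a\otimes c_1^*c_1$, all
taken with respect to $\tr\otimes\tau$. The measures $\mu$ and $\nu$ have the
same mass, the same first moment $\tr P_a$, and the same second moment
$\tr P_a^2+\tr Q_a^2$. By \eqref{eqn:52c}, Lemma \ref{lemma:44} applies to them
with $k=0$ and with $k=2$. This gives \eqref{eqn:52a}, the endpoints following
by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:51}}]
We may assume that $\|J\|_{\rm cb}=1$. Put $\theta=1/\|J^{-1}\|_{\rm cb}$, and
let $\xi_i\in\cM_*$ be the images of the coordinate functionals. Denote by
$\|\sum_ia_i\otimes\xi_i\|_1$ the norm of the functional
$\sum_i\Tr(a_i\,\cdot)\otimes\xi_i$ on $M_d\otimes\cM$. By operator space
duality \cite{ER}, the map $J^*$ is completely contractive, and the image of
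the unit ball of $M_d\otimes\cM$ contains the open ball of radius $\theta$ in
$M_d(\sR\cap\sC)$. In view of \eqref{eqn:21a}, this means that
\begin{equation}\label{eqn:51a}
\theta\,\tn{a}_1\le\Bigl\|\sum_ia_i\otimes\xi_i\Bigr\|_1\le\tn{a}_1 .
\end{equation}

Fix $n$ and $\varepsilon>0$. We first reduce to a finite trace. By passing to
a corner that supports $\xi_1,\ldots,\xi_n$, we may assume that $\cM$ is
$\sigma$-finite. Haagerup's reduction theorem \cite{HJX} then provides an
algebra $\widetilde\cM\supset\cM$ with a normal conditional expectation onto
$\cM$, and normal conditional expectations $E_k$ of $\widetilde\cM$ onto
subalgebras with faithful normal finite traces, such that
$\omega\circ E_k\to\omega$ in norm for all $\omega\in\widetilde\cM_*$.

Composition with a conditional expectation preserves the norms in
\eqref{eqn:51a}, and $\|a_i\|_1\le\tn{a}_1$. After approximating densities by
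bounded ones, we therefore find an algebra $(\cN,\tr)$ as in Proposition
\ref{prop:52} and elements $y_1,\ldots,y_n\in\cN$ such that
\begin{equation}\label{eqn:51b}
(\theta-\varepsilon)\tn{a}_1\le\Bigl\|\sum_{i\le n}a_i\otimes y_i\Bigr\|_1
\le(1+\varepsilon)\tn{a}_1
\end{equation}
for all $d$ and all $a_1,\ldots,a_n\in M_d$.

Apply the upper bound in \eqref{eqn:51b} to the matrix units $a_i=e_{i1}$, and
then to $a_i=e_{1i}$. It shows that $\tr P_y^{1/2}$ and $\tr Q_y^{1/2}$ are at
most $(1+\varepsilon)\sqrt n$. Proposition \ref{prop:52} now gives
\[
\Bigl\|\sum_{i\le n}c_i\otimes y_i\Bigr\|_1\le(1+\varepsilon)\,m_1\sqrt n .
\]

Next let $a_1,\ldots,a_n$ be independent $d\times d$ matrices with independent
centered complex Gaussian entries of variance $1/d$. Almost surely, as
$d\to\infty$, they converge in $*$-distribution to $c_1,\ldots,c_n$, and both
$\|P_a\|$ and $\|Q_a\|$ tend to $(\sqrt n+1)^2$ (see \cite{HT}). Hence
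\[
\frac1d\Bigl\|\sum_{i\le n}a_i\otimes y_i\Bigr\|_1\to
\Bigl\|\sum_{i\le n}c_i\otimes y_i\Bigr\|_1,
\qquad
\frac{\tn{a}_1}d\ge\frac{\Tr P_a}{d\,\tn{a}_\infty}\to\frac n{\sqrt n+1}.
\]
The lower bound in \eqref{eqn:51b} implies that
$(\theta-\varepsilon)\,n/(\sqrt n+1)\le(1+\varepsilon)m_1\sqrt n$. Letting
$\varepsilon\to0$ and $n\to\infty$, we conclude that $\theta\le m_1=8/(3\pi)$.
\end{proof}

\section{Best constants for other exponents}

We begin by extending \eqref{eqn:44a} to large $p$. Here we rely on a theorem
of Hein\"avaara \cite{He}: for matrices $A,B$ and $p\ge1$, there are real
functions $f,g$ in some $L^p$ space such that $\|A+rB\|_p=\|f+rg\|_p$ for all
real $r$.

\begin{lemma}\label{lemma:61}
With the notation of Theorem \emph{\ref{thm:41}}, we have
$\|X_u\|_p\le\|X_c\|_p$ for $2\le p<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eqn:44a} we may assume that $p\ge3$. The theorem just quoted shows
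that $F(r)=\|A+rB\|_p^p+\|A-rB\|_p^p$ has an even and convex second derivative.
Thus $F'$ is convex on $[0,\infty)$ and vanishes at $0$, so $F'(r)/r$ is
increasing and $s\mapsto F(\sqrt s)$ is convex. By Jensen's inequality,
$\bE\|A+rB\|_p^p$ does not decrease when a random sign $r$ is replaced by a
standard semicircular random variable.

Let $Z_i=U_iD_iV_i$, where $U_i,V_i$ are Haar distributed $N\times N$
unitaries, $D_i$ is diagonal, and all the unitaries and diagonal entries are
independent. Replacing the diagonal entries one at a time, we see that
$N^{-1}\bE\|\sum_ia_i\otimes Z_i\|_p^p$ is at least as large for semicircular
entries as for signs. The $Z_i$ have norm at most $2$. By asymptotic freeness
\cite{NS}, they converge in $*$-distribution to $(c_i)$ in the first case and
to $(u_i)$ in the second. Let $N\to\infty$.
\end{proof}

\begin{theorem}\label{thm:62}
Let $0<p<\infty$ and $a_1,\ldots,a_n\in\bC$ with $\sum_i|a_i|^2=1$. Then
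\[
\min\{1,m_p\}\le\Bigl\|\sum_ia_iu_i\Bigr\|_p^p\le\max\{1,m_p\},
\]
and both bounds are the best possible.
\end{theorem}

\begin{proof}
The element $\sum_ia_ic_i$ is standard circular. So the bounds involving $m_p$
follow from \eqref{eqn:44a} and Lemma \ref{lemma:61}, and those involving $1$
follow by comparison with the $L^2$ norm. They are approached by taking
$a_i=n^{-1/2}$ with $n\to\infty$, and by taking $n=1$, respectively.
\end{proof}

For an infinite sequence $(x_i)$, let $A_p$ and $B_p$ be the best constants,
over all $n$, $d$ and $a_i\in M_d$, in the inequalities
\[
A_p\tn{a}_p\le\Bigl\|\sum_ia_i\otimes x_i\Bigr\|_p\quad(1\le p<2),\qquad
\Bigl\|\sum_ia_i\otimes x_i\Bigr\|_p\le B_p\tn{a}_p\quad(p>2).
\]

\begin{theorem}\label{thm:63}
\emph{(1)} For free Haar unitaries, free circular elements, independent
Steinhaus variables and independent standard complex Gaussian variables,
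\[
A_p=2^{1/p-1}\quad(4/3\le p<2),\qquad B_p=2^{1/p}\quad(2<p\le4).
\]

\emph{(2)} For free Haar unitaries and free circular elements,
$B_p=m_p^{1/p}$ when $4\le p\le6$.
\end{theorem}

Part (1) rests on the following estimate.

\begin{lemma}\label{lemma:64}
For the four sequences in Theorem \emph{\ref{thm:63}(1)} and $2\le p\le4$,
\begin{equation}\label{eqn:64a}
\Bigl\|\sum_ia_i\otimes x_i\Bigr\|_p^p\le\Tr P_a^{p/2}+\Tr Q_a^{p/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau$ for the expectation in all four cases, and put
$\mathcal T=\Tr\otimes\tau$, $P=P_a$, $Q=Q_a$. The $x_i$ are orthonormal, and
\[
\tau(x_i^*x_jx_k^*x_l)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}
-\kappa\,\delta_{ij}\delta_{jk}\delta_{kl},\qquad\kappa\in\{0,1\}.
\]
Hence, for $X=\sum_ia_i\otimes x_i$ and $Y=\sum_iy_i\otimes x_i$,
\[
\mathcal T(Y^*YX^*X)\le\Tr(P_yP)+\Bigl\|\sum_iy_ia_i^*\Bigr\|_2^2 .
\]
Expanding $\|Y(1+X^*X)^{1/2}-X(1+X^*X)^{-1/2}\|_2^2\ge0$, we obtain
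\[
\mathcal T\Bigl(\frac{X^*X}{1+X^*X}\Bigr)\ge
2\operatorname{Re}\sum_i\Tr(y_i^*a_i)-\Tr(P_y(1+P))-\Bigl\|\sum_iy_ia_i^*\Bigr\|_2^2 .
\]
Choose $y_i=(1+N)^{-1}a_i(1+P)^{-1}$, where $N=\sum_ia_i(1+P)^{-1}a_i^*$. The
right-hand side becomes
\[
\Tr\Bigl(\frac{2N}{1+N}-\frac N{(1+N)^2}-\frac{N^2}{(1+N)^2}\Bigr)=\Tr\frac N{1+N}.
\]
Let $\psi(v)=v^2/(1+v)=v-v/(1+v)$. We have $\mathcal T(X^*X)=\Tr P$,
$\Tr N=\Tr P(1+P)^{-1}$ and $N\le Q$. As $\psi$ is increasing, it follows that
\[
\mathcal T\psi(X^*X)\le\Tr\psi(P)+\Tr\psi(N)\le\Tr\psi(P)+\Tr\psi(Q).
\]
Replace $a_i$ by $a_i/t$ and integrate against $t^{p-1}\,dt$ on $(0,\infty)$.
This gives \eqref{eqn:64a} for $2<p<4$, and the endpoints follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:63}}]
(1) Lemma \ref{lemma:64} gives $B_p\le2^{1/p}$. By \eqref{eqn:21a} and
H\"older's inequality, $A_p\ge1/B_{p'}\ge2^{1/p-1}$.

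For the reverse inequalities, take as coefficients the Boolean operators
$a_i=b(e_i,f_i)$, $i\le n$, viewed as matrices of size $2n+1$. Then
$\Tr P_a^{p/2}=\Tr Q_a^{p/2}=n^{p/2}+n$. The sum $X=\sum_ia_i\otimes x_i$ is an
orthogonal sum of a column and a row, so
\[
\|X\|_p^p=\tau\Bigl(\Bigl(\sum_ix_i^*x_i\Bigr)^{p/2}\Bigr)
+\tau\Bigl(\Bigl(\sum_ix_ix_i^*\Bigr)^{p/2}\Bigr).
\]
By Jensen's inequality, this is at least $2n^{p/2}$ for $p>2$ and at most
$2n^{p/2}$ for $p<2$. As $n\to\infty$, we have $\tn{a}_p\sim\sqrt n$ for $p>2$.
For $p<2$, \eqref{eqn:21a} gives $\tn{a}_p\ge2n/\tn{a}_{p'}\sim2\sqrt n$. Thus
$B_p\ge2^{1/p}$ and $A_p\le2^{1/p-1}$.

(2) The upper bound follows from Proposition \ref{prop:52} and Lemma
\ref{lemma:61}. Scalar coefficients show that it is sharp.
\end{proof}

\begin{remark}\label{rem:65}
(\emph{Random signs.})
The Boolean coefficients are also extremal for independent signs $\epsilon_i$,
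in a smaller range: $B_p=2^{1/p}$ for $2<p\le3$, and $A_p=2^{1/p-1}$ for
$3/2\le p<2$. By the preceding proof, it suffices to verify \eqref{eqn:64a} for
$2<p\le3$. Passing to dilations, we must show that
$\bE\Tr|X|^p\le2\Tr P_a^{p/2}$ for selfadjoint $a_i$ and
$X=\sum_i\epsilon_ia_i$. We use the exchange argument of \cite{MJCFT}.

Put $\vartheta=p-2$ and $f(x)=x|x|^\vartheta$. For $x\ne y$,
\[
\frac{f(x)-f(y)}{x-y}\le|x|^\vartheta+|y|^\vartheta .
\]
Indeed, for $x>y>0$ the quotient is at most $x^\vartheta+\vartheta y^\vartheta$,
by concavity, and for $xy\le0$ it is a weighted mean of $|x|^\vartheta$ and
$|y|^\vartheta$. Let $X_\pm$ be the values of $X$ when $\epsilon_i=\pm1$, with
spectral projections $e_x^\pm$. Since $X_+-X_-=2a_i$,
\begin{align*}
\Tr a_i\bigl(f(X_+)-f(X_-)\bigr)
&=2\sum_{x\ne y}\frac{f(x)-f(y)}{x-y}\,\Tr(a_ie_x^+a_ie_y^-)\\
&\le2\Tr a_i^2\bigl(|X_+|^\vartheta+|X_-|^\vartheta\bigr).
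\end{align*}
Summing over $i$, and using the operator concavity of $v\mapsto v^{\vartheta/2}$,
we get
\[
\bE\Tr|X|^p=\sum_i\bE\,\epsilon_i\Tr(a_if(X))
\le2\Tr\bigl(P_a\,\bE|X|^\vartheta\bigr)\le2\Tr P_a^{p/2}.
\]
\end{remark}

\begin{remark}\label{rem:66}
For free generators with matrix coefficients, we have not determined the best
constants when $0<p<1$, when $1<p<4/3$, or when $p>6$ is not an even integer.
Theorem \ref{thm:51} shows that $3\pi/8$ is optimal for the class of spaces in
Corollary \ref{cor:32}, but we do not know the least distortion of $OH$ itself.
Finally, the embeddings of \cite{HM} take values in the predual of a
hyperfinite factor, and Corollary \ref{cor:32} makes no such assertion.
\end{remark}

\end{document}
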